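\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\L{\mathscr L}
\def\G{\mathscr G}
\def\Dom{\mathcal D}
\def\Hardy{\mathcal H^2}
\def\Emax{\hat{\mathscr E}_{\max}}
\def\g{\hat{\mathfrak g}}
\def\h{\hat{\mathfrak h}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sig}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Classification of scaling invariant operators]{Symmetric operators that are invariant under scaling and their realization as indicial operators}
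\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The model operator at a conical or corner singularity is invariant under dilations, and much of its extension theory follows from this invariance alone. We prove that, conversely, invariance forces an operator to be such a model. Every symmetric operator with finite deficiency indices that is invariant under a scaling action on an abstract Hilbert space is, up to a selfadjoint summand, unitarily equivalent to a finite system of ordinary differential operators $x^{-m}p(xD_x)$ of Fuchs type with all indicial roots in the critical strip. We determine the size and the least order of the system, and show that it can be made elliptic by adding a selfadjoint summand. When its partial orders agree the system has a unique normal form. In particular, if the adjoint has no real eigenvalue, the system is a Dirac--Coulomb operator $JD_x+B/x$, unique up to a constant unitary matrix. As applications we remove the sign condition from the known description of the Friedrichs and Krein extensions, prove an Efimov law with a sharp remainder for all selfadjoint extensions, and realize homogeneous matrix Herglotz functions as Weyl functions of differential operators.
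\end{abstract}

\maketitle


\section{Introduction}

\noindent
We start with an informal account of where the operators in this paper come from. Close to a conical or corner point, a stratified manifold resembles a cone $\R_+\times Y$ whose link $Y$ may have singularities of its own. Magnifying an elliptic differential operator at the tip leaves a model, the indicial operator
\begin{equation}\label{indicial}
A=x^{-m}p(xD_x),\qquad p(\sigma)=\sum_{j=0}^{\mu}a_j\sigma^j,\qquad D_x=-i\partial_x .
\end{equation}
It acts in $L^2_b(\R_+;E)=L^2(\R_+,\frac{dx}{x};E)$ with $E=L^2(Y)$, and the $a_j$ are differential operators on the link. The dilations $\kappa_\varrho u(x)=u(\varrho x)$ are unitary, and
\begin{equation}\label{invariance}
A=\varrho^m\kappa_\varrho A\kappa_\varrho^{-1},\qquad \varrho>0.
\end{equation}
Suppose that $A$ is symmetric, that is, $p(\overline\sigma-im)^*=p(\sigma)$. The ideal boundary conditions at the tip are the extensions of $A$. They are governed by the indicial roots, the points where $p$ is not invertible, that lie in the critical strip $-m<\Im(\sigma)<0$.

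Krainer \cite{Krainer} showed that much of this theory needs no differential operator. He considered any symmetric operator with finite deficiency indices that satisfies \eqref{invariance} for a unitary group $\kappa_\varrho$. He obtained a Green formula and, under a sign condition, complete descriptions of the Friedrichs and Krein extensions. He then proved that elliptic indicial operators belong to this abstract class and have two further properties: the semibounded ones satisfy the sign condition, and the signature of the Green form is the spectral flow of $p$. Both proofs use the indicial family $p$, for which the abstract theory had no substitute. This raises the question of what else the abstract class contains.

\medskip

\noindent
We show that, apart from selfadjoint summands, it contains nothing else. A symmetric operator is \emph{simple} if it has no selfadjoint summand. Call a square matrix polynomial with $p(\overline\sigma-im)^*=p(\sigma)$ \emph{primitive} if all its roots lie in the open critical strip and $p(\sigma)^{-1}\to0$ as $\sigma\to\infty$. Our main result, Theorem~\ref{Classification} combined with Theorem~\ref{Action}, is the following.
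\begin{quote}\itshape
A simple symmetric operator $A$ with finite deficiency indices is unitarily equivalent to $\varrho A$ for every $\varrho>0$ if and only if it is unitarily equivalent to the closure of
$$
x^{-m}p(xD_x):C_c^\infty(\R_+;\C^r)\subset L^2_b(\R_+;\C^r)\to L^2_b(\R_+;\C^r)
$$
for a primitive matrix polynomial $p$. If a group with \eqref{invariance} is given, the equivalence can be chosen to carry it to the dilations.
\end{quote}
Thus the radial variable, the finite order and the polynomial indicial family are all consequences of the symmetry. The theorem also says something new about the concrete operators in \cite{Krainer}. However complicated the link, a unitary map that commutes with dilations turns \eqref{indicial} into a selfadjoint operator plus a finite system of ordinary differential operators.

We obtain three complements. First, $A$ determines positive integers $k_1,\dots,k_r$, its \emph{orders}, whose sum is the sum of the deficiency indices. The largest of them is the least possible degree of $p$. Second, after adding a selfadjoint summand one can take $p$ with an invertible leading coefficient, so that the operator is elliptic in the sense of \cite{Krainer} (Theorem~\ref{Elliptic}). Third, if the orders are equal, then $p$ can be normalized so that it is unique up to a constant unitary matrix (Theorem~\ref{Uniqueness}). All orders equal one exactly when $A^*$ has no real eigenvalue, and these operators are the Dirac--Coulomb systems $JD_x+B/x$. For unequal orders we make no uniqueness claim about $p$; a complete invariant is then the inner function of Theorem~\ref{Canonical}.

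The proof occupies Sections~\ref{sec-canonical} through \ref{sec-realization}. The polar decomposition brings $A$ to the form $x^{-m}\Theta(xD_x)$ with an inner function $\Theta$ on the critical strip. For finite deficiency indices $\Theta$ is rational in $e^{\pi\sigma/m}$. This is a nonlocal operator, and the task is to make it differential. We solve the difference equation attached to $\Theta$ by Laurent polynomials in $e^{\pi\sigma/m}$. A suitable basis of solutions grows along the real axis exactly like a diagonal matrix of exponentials and reciprocal Gamma functions. Spectral factorization of the quotient gives the unitary equivalence, and Liouville's theorem shows that the new indicial family is a polynomial.

Section~\ref{sec-applications} contains applications. The sign condition holds for every semibounded invariant operator with finite deficiency indices, so it can be deleted from the hypotheses in \cite{Krainer}. We also count the negative eigenvalues of all selfadjoint extensions when the negative spectrum is discrete. Appendix~\ref{sec-action} constructs the scaling action and gives the consequence for Weyl functions.

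\medskip

\noindent
The extension theory of operators of Fuchs type is developed in \cite{GilMendoza,Lesch}. Invariant extensions of abstract invariant operators are studied in \cite{BBNV,BBUV,HassiKuzhel,MakarovTsekanovskii}. For selfadjoint operators our classification reduces to the theorem of Gelfand and Naimark on the $ax+b$ group \cite{GelfandNaimark}. For deficiency indices $(1,1)$ it is essentially de Branges' theory of homogeneous spaces \cite{deBranges}, which matches power-like spectral densities with $2\times2$ canonical systems; see Eichinger and Woracek \cite{EichingerWoracek} for a full account and a correction. That approach rests on the ordering theorem, which is special to $2\times2$ systems. We know of no earlier classification for general finite deficiency indices.

Several ingredients have precedents. Symmetric inner functions on a strip occur in the work of Longo and Witten \cite{LongoWitten}. Tanimoto \cite{Tanimoto} studied the scalar operators $x^{-1}\Theta(xD_x)$ in another guise and computed their deficiency spaces by passing to periodic functions; Proposition~\ref{Eigenfunctions} is a matrix version of his computation. The passage from $\Theta$ to $p$ is a case of Birkhoff's generalized Riemann problem for difference equations \cite{Birkhoff}; see \cite{Borodin} for the rational transformations that move the roots. Krichever \cite{Krichever} reduced this problem to a factorization on a line and solved it for generic data. Here every datum must be treated, including those with singular leading coefficient, and positivity makes this possible. Positivity plays a similar role in Boalch's theorem on unitary Stokes data \cite{Boalch}. Logarithmic eigenvalue laws are classical for inverse square potentials \cite{Case,KirschSimon} and for the Efimov effect \cite{Sobolev}.


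\section{Preliminaries}\label{sec-prelim}

\noindent
Let $H$ be a separable complex Hilbert space, with inner product linear in the first argument. Let $A:\Dom_{\min}\subset H\to H$ be closed, densely defined and symmetric. As in \cite{Krainer} we write $A_{\max}=A^*$, with domain $\Dom_{\max}$. The deficiency indices are $n_\pm=\dim\ker(A_{\max}\mp i)$. The adjoint pairing
$$
[u,v]=\tfrac1i\bigl(\langle A_{\max}u,v\rangle-\langle u,A_{\max}v\rangle\bigr)
$$
induces a nondegenerate Hermitian form on $\Emax=\Dom_{\max}/\Dom_{\min}$, a space of dimension $n_++n_-$.

\begin{definition}
A \emph{scaling action} is a strongly continuous unitary representation $\kappa_\varrho$ of the multiplicative group $\R_+$ on $H$. The operator $A$ is \emph{invariant} of degree $m>0$ if \eqref{invariance} holds, including the domains. An \emph{equivalence} of invariant operators is a unitary map that intertwines both the operators and the actions.
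\end{definition}

If $\dim\Emax<\infty$, the action induces a group $\varrho^{i\g}$ on $\Emax$, and $\h=\g+i\frac m2$ is selfadjoint for the pairing \cite[Lemma~3.3]{Krainer}.

The closed span of the spaces $\ker(A_{\max}-\lambda)$, $\lambda\notin\R$, reduces $A$. The part of $A$ in it is simple, and the part in the orthogonal complement is selfadjoint \cite[Chapter~3]{BHS}. Both subspaces are invariant under $\kappa_\varrho$, and only the simple part contributes to $\Emax$. The kernel of $A$ is a reducing, $\kappa_\varrho$-invariant subspace of the selfadjoint part.

Replacing $\kappa_\varrho$ by $\kappa_{\varrho^{1/m}}$ changes the degree to one. Correspondingly, the substitution $t=x^m$ turns $t^{-1}p(tD_t)$ into $x^{-m}p(\frac1mxD_x)$. \emph{We therefore assume $m=1$ unless stated otherwise.}

\bigskip

\noindent
Put
$$
\Sigma=\{\sigma\in\C;\;-1<\Im(\sigma)<0\},\qquad \sigma^\star=\overline\sigma-i,\qquad X^\star(\sigma)=X(\sigma^\star)^*.
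$$
The letter $s$ is always real, and $X(s)$ and $X(s-i)$ are the boundary values of a function $X$ on $\Sigma$. The map $z=e^{\pi\sigma}$ takes $\Sigma$ onto the lower half-plane $\C_-$.

Let $Mu(\sigma)=\int_0^\infty x^{-i\sigma}u(x)\frac{dx}x$ be the Mellin transform. The bounded operators on $L^2_b(\R_+;E)$ that commute with dilations are the multipliers $U(xD_x)$, given by $Mu(s)\mapsto U(s)Mu(s)$. By the Paley--Wiener Theorem, $M$ maps the domain of the selfadjoint operator $x^{-1}$ onto the $E$-valued Hardy space $\Hardy$ of the strip, and $M(x^{-1}u)(s)=Mu(s-i)$.

We use the following classical results, transplanted by conformal mapping; see \cite{Peller,RosenblumRovnyak}.
\begin{enumerate}
\renewcommand{\theenumi}{F-\arabic{enumi}}
\item\label{Max} A holomorphic function on $\Sigma$ that is $O(e^{C|\sigma|})$, or that lies in $(\sigma-i)\Hardy$, has boundary values almost everywhere and is bounded by their essential supremum.
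\item\label{Factor} Let $\Omega$ be $\C_-$ or $\Sigma$. Let $W$ be a measurable positive definite $r\times r$ matrix function on $\partial\Omega$ with $W^{\pm1}=O(\langle\sigma\rangle^L)$. Then there is a holomorphic $F:\Omega\to\GL_r(\C)$ with $F^*F=W$ almost everywhere on $\partial\Omega$ such that $F^{\pm1}$ are polynomially bounded. They are bounded if $L=0$. (Apply the Wiener--Masani Theorem \cite{WienerMasani} to $|\sigma-i|^{-L}W$. The determinant of the outer factor is outer, so Cramer's rule bounds the inverse.)
\item\label{BP} Let $\Theta:\Sigma\to\L(E)$ be bounded and holomorphic with unitary boundary values. Then $\Theta\Hardy$ has finite codimension $N$ in $\Hardy$ if and only if $\Theta$ is a \emph{Blaschke--Potapov product} of degree $N$. This means a product of a constant unitary operator and $N$ factors
$$
1-P+\frac{z-a}{z-\overline a}\,P,\qquad a\in\C_-,
$$
with orthogonal projections $P$ of rank one. For $\dim E<\infty$ this holds if and only if $\det\Theta$ is a Blaschke product of degree $N$.
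\end{enumerate}
We also use Morera's Theorem in the following form: holomorphic functions on the two sides of a line, with the same boundary values in $L^1_{\mathrm{loc}}$, continue each other.

\begin{definition}
A \emph{symbol} is a polynomially bounded holomorphic function $p:\Sigma\to\L(E)$ with $p^\star=p$. We write $A_p$ for the closure of $x^{-1}p(xD_x)$ on $C_c^\infty(\R_+;E)$, that is, of the operator given by
\begin{equation}\label{Ap}
M(A_pu)(s)=p(s-i)Mu(s-i).
\end{equation}
A \emph{gauge} is a holomorphic function $U:\Sigma\to\GL_r(\C)$ with $U^{\pm1}=O(e^{C|\sigma|})$ such that $U(s)$ is unitary for almost every $s$.
\end{definition}

The operator $A_p$ is invariant under dilations. It is symmetric by Cauchy's Theorem applied to $\langle p(\sigma)Mu(\sigma),Mv(\sigma^\star)\rangle$.

\begin{lemma}\label{Gauge}
Let $U$ be a gauge, and suppose that $p$ and $q=U^\star pU$ are symbols. Then
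\begin{equation}\label{gaugeeq}
U(s)q(s-i)=p(s-i)U(s-i),
\end{equation}
and $U(xD_x)$ is an equivalence from $A_q$ to $A_p$.
\end{lemma}
\begin{proof}
Equation \eqref{gaugeeq} follows from $U^\star(s-i)=U(s)^*=U(s)^{-1}$.

Let $\G$ be the space of holomorphic functions $\Sigma\to\C^r$ that are $O(e^{-n|\sigma|})$ for every $n$. For large $L$, formula \eqref{Ap} defines a bounded map from $H^L_b\cap xH^L_b$ to $L^2_b$, where $H^L_b$ is the Sobolev space in the variable $\log x$. The space $C_c^\infty$ is dense in $H^L_b\cap xH^L_b$. So is $M^{-1}\G$, because it contains $M^{-1}(e^{-\varepsilon\sigma^2}Mu)$ for $u\in C_c^\infty$. Hence $M^{-1}\G$ is a core for $A_p$, and likewise for $A_q$. Now $U\G=\G$, and \eqref{gaugeeq} says that $U(xD_x)A_q=A_pU(xD_x)$ on this core.
\end{proof}


\section{The canonical indicial family}\label{sec-canonical}

\noindent
Call a symbol $\Theta$ \emph{inner} if it is bounded and its strong boundary values $\Theta(s-i)$ are isometries. Then $A_\Theta$ has the same graph norm and domain as $x^{-1}$, and \eqref{Ap} exhibits its polar decomposition, with $|A_\Theta|=x^{-1}$. For a constant $C=C^*=C^{-1}$ the operator $A_C=Cx^{-1}$ is selfadjoint.

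\begin{theorem}\label{Canonical}
\begin{enumerate}[(a)]
\item Every injective invariant operator is equivalent to $A_\Theta$ for an inner symbol $\Theta$.
\item Every equivalence from $A_\Theta$ to $A_{\Theta'}$ is a constant unitary map $c:E\to E'$, and $\Theta'=c\,\Theta c^{-1}$.
\item The deficiency indices of $A_\Theta$ are finite if and only if $\Theta$ is a Blaschke--Potapov product. Its degree is then $n_++n_-$, and $\Theta$ is the orthogonal sum of a matrix function and a constant $C=C^*=C^{-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $A=V|A|$ be the polar decomposition. Then $|A|$ is injective and $V$ is an isometry. By uniqueness of the decomposition, $\kappa_\varrho^{-1}|A|\kappa_\varrho=\varrho|A|$ and $V$ commutes with $\kappa_\varrho$. So $\kappa_\varrho$ and $|A|^{it}$ satisfy the Weyl relations. By the Stone--von Neumann Theorem we may assume that $H=L^2_b(\R_+;E)$, that $\kappa_\varrho$ is dilation, and that $|A|=x^{-1}$. Then $V$ is a multiplier with isometric values $V(s)$, and $A^*=x^{-1}V^*$.

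The inclusion $A\subset A^*$ says that for each $f\in\Hardy$ there is an element of $\Hardy$ with upper boundary values $V(s)^*f(s)$ and lower boundary values $V(s)f(s-i)$. Apply this to $f=(\sigma-i)^{-1}e$, $e\in E$, and multiply the result by $\sigma-i$. We obtain a holomorphic function $\Theta(\sigma)e$, linear in $e$, with
$$
\Theta(s)e=V(s)^*e,\qquad\Theta(s-i)e=V(s)e.
$$
By \eqref{Max}, $\|\Theta(\sigma)\|\leq1$. The matrix elements of $\Theta$ and $\Theta^\star$ have the same boundary values, so $\Theta^\star=\Theta$. Thus $A=A_\Theta$.

(b) An equivalence intertwines the absolute values $x^{-1}$ and the dilations. These act irreducibly on $L^2_b(\R_+)$, so the equivalence is constant. It intertwines the isometric factors, whence $\Theta'=c\,\Theta c^{-1}$.

(c) From $A^*=x^{-1}V^*$ we get
\begin{equation}\label{Dmax}
v\in\Dom_{\max}\iff\phi=\Theta Mv\in\Hardy,\qquad M(A_{\max}v)(s)=\phi(s-i).
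\end{equation}
The space $\ker V^*=\ker A_{\max}$ is invariant under dilations, which have no eigenvectors. So it is zero or infinite-dimensional. It meets $\Dom_{\min}$ trivially, and hence finite deficiency indices force $V$ to be unitary. If $V$ is unitary, then $v\mapsto\phi$ identifies $\Emax$ with $\Hardy/\Theta\Hardy$. The first two claims now follow from \eqref{BP}.

Let $C$ be the value of the product at $z=\infty$. It is unitary, and it is selfadjoint because $\Theta$ is selfadjoint on $\Im(\sigma)=-\frac12$. The ranges of all $\Theta(\sigma)-C$ lie in the finite-dimensional span $E_1$ of the ranges of the projections in the product. The space $E_1+CE_1$ is invariant under all $\Theta(\sigma)$, hence also under their adjoints $\Theta(\sigma^\star)$. On its orthogonal complement $\Theta=C$.
\end{proof}

In particular, a simple invariant operator with finite deficiency indices has $E=\C^r$, where $r$ is the spectral multiplicity of the action.


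\section{The lattice and the orders}\label{sec-lattice}

\noindent
Let $\Theta$ be an inner symbol on $\C^r$ that is a Blaschke--Potapov product, and let $A=A_\Theta$. Write $\Theta(\sigma)=\theta(e^{\pi\sigma})$. The rational function $\theta$ has all its poles in the open upper half-plane and is unitary on $\R\cup\{\infty\}$. The symmetry $\Theta^\star=\Theta$ reads $\theta(-\overline z)^*=\theta(z)$, and therefore
\begin{equation}\label{cocycle}
\theta(-z)\theta(z)=1 .
\end{equation}
We consider the module
$$
\Lambda=\{g\in\C[z,z^{-1}]^r;\;g(-z)=\theta(z)g(z)\}
$$
over the principal ideal domain $R=\C[z^2,z^{-2}]$. For $g\neq0$ let $d^+$ and $d^-$ be the highest and lowest exponents that occur in $g$, and let $v^\pm\in\C^r$ be the corresponding coefficients. We call $d^+-d^-$ the \emph{width} of $g$. For $g\in\Lambda$ we have
\begin{equation}\label{parity}
\theta(\infty)v^+=(-1)^{d^+}v^+,\qquad\theta(0)v^-=(-1)^{d^-}v^-.
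\end{equation}

\begin{definition}
A \emph{frame} is an $r\times r$ matrix $G(z)$ with columns $g_j\in\Lambda$ that is invertible for real $z\neq0$, and for which $v_1^+,\dots,v_r^+$ and $v_1^-,\dots,v_r^-$ are bases of $\C^r$. We write $k_j=d_j^+-d_j^-$. A frame is \emph{basic} if its columns form a basis of $\Lambda$ over $R$.
\end{definition}

Thus $G(z)\diag(z^{-d_j^+})$ and $G(z)\diag(z^{-d_j^-})$ have invertible limits at $\infty$ and at $0$, respectively.

\begin{proposition}\label{BasicFrame}
\begin{enumerate}[(a)]
\item Basic frames exist, and they are invertible at every $z\neq0$ with $\Im(z)\leq0$.
\item Up to permutation, the widths $k_1,\dots,k_r$ are the same for all basic frames. We call them the \emph{orders} of $A$.
\item $A$ is simple if and only if all its orders are positive.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $z_0\neq0$, $\Im(z_0)\leq0$, and $e\in\C^r$. The point $z_0$ differs from $-z_0$ and from the poles of $\theta$. So there is a vector polynomial $f$ with $f(z_0)=e$ such that $\theta f$ is a polynomial that vanishes at $-z_0$. By \eqref{cocycle},
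$$
g(z)=f(z)+\theta(-z)f(-z)
$$
belongs to $\Lambda$, and $g(z_0)=e$. Hence evaluation at $z_0$ maps $\Lambda$ onto $\C^r$.

As a submodule of a finitely generated free $R$-module, $\Lambda$ has a finite basis $g_1,\dots,g_{r'}$. By what we just proved, $r'\geq r$. We now argue as in the classical proof of the Birkhoff--Grothendieck Theorem, and choose a basis for which $\sum k_j$ is minimal. Suppose that the $v_j^+$ are linearly dependent. By \eqref{parity} there is then a relation $\sum_{j\in I}c_jv_j^+=0$ in which all $c_j\neq0$ and all $d_j^+$ have the same parity. Pick $l\in I$ with the largest width. The element
$$
\sum_{j\in I}c_jz^{d_l^+-d_j^+}g_j\in\Lambda
$$
can replace $g_l$ in the basis. Its exponents are less than $d_l^+$ and at least $d_l^+-k_l=d_l^-$, which contradicts minimality. So the $v_j^+$ are independent, and so are the $v_j^-$ by the same argument. Thus $r'=r$. Surjectivity of the evaluation shows that the matrix of any basis is invertible at $z_0$.

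(b) Let $0\neq g=\sum\tau_jg_j$ with $\tau_j\in R$ and a basic frame $(g_j)$. Neither the highest nor the lowest terms can cancel. So the width of $g$ is at least $k_j$ whenever $\tau_j\neq0$. The submodule generated by the elements of width at most $k$ therefore has rank $\#\{j;\;k_j\leq k\}$.

(c) An element of width zero exists if and only if $\theta(z)v\equiv\pm v$ for some constant vector $v\neq0$. In that case also $\theta(z)^*v\equiv\pm v$, so $A$ has the selfadjoint summand $\pm x^{-1}$. Conversely, suppose $A$ has a nonzero selfadjoint part. Theorem~\ref{Canonical}, applied to the two parts and to their sum, shows that $\Theta$ has a constant summand $C=C^*=C^{-1}$. This provides $v$.
\end{proof}

A basic frame yields all eigenfunctions of the adjoint.

\begin{proposition}\label{Eigenfunctions}
Let $G$ be a basic frame, and let $\lambda=|\lambda|e^{i\alpha}\neq0$. Then $\ker(A_{\max}-\lambda)$ has a basis $v_{j,l}$, indexed by the pairs $(j,l)\in\{1,\dots,r\}\times\Z$ with
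\begin{equation}\label{window}
d_j^-<2l-\frac\alpha\pi<d_j^+ .
\end{equation}
The Mellin transform $Mv_{j,l}(s)$ is the $j$-th column of $\lambda^{is}e^{2\pi ls}\bigl(G(e^{\pi s})^*\bigr)^{-1}$.
\end{proposition}
\begin{proof}
By \eqref{Dmax}, the eigenfunctions $v$ correspond to the $\phi\in\Hardy$ that satisfy $\phi(s-i)=\lambda\Theta(s)^*\phi(s)$. Put $G^\star(z)=G(-\overline z)^*$, which is invertible for $z\neq0$, $\Im(z)\leq0$, and let
$$
q(\sigma)=\lambda^{-i\sigma}G^\star(e^{\pi\sigma})\phi(\sigma).
$$
For $z=e^{\pi s}$ we have $G^\star(-z)\theta(z)^*=(\theta(z)G(z))^*=G^\star(z)$. So the equation for $\phi$ is equivalent to $q(s-i)=q(s)$. In that case $q$ extends to an entire function of period $i$. Its $L^2$-norms over unit squares grow at most exponentially, so its Fourier series is finite. Thus $q$ is a Laurent polynomial in $z^2$.

For any such $q$, the function $\phi=\lambda^{i\sigma}(G^\star)^{-1}q$ is holomorphic on the closed strip, and
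$$
|\phi(\sigma)|\asymp|z|^{-\alpha/\pi}\sum_j|z^{-d_j^\pm}q_j|\qquad\text{as }\Re(\sigma)\to\pm\infty .
$$
Hence $\phi\in\Hardy$ if and only if every monomial $z^{2l}$ in $q_j$ satisfies \eqref{window}. Finally, $Mv=\theta^{-1}\phi=\lambda^{is}(G^*)^{-1}q$ on the real axis.
\end{proof}

Take $\alpha=\frac\pi2,\frac{3\pi}2,\pi$. We find that $n_+$, $n_-$ and $\dim\ker(A_{\max}+1)$ are obtained by counting the odd integers in
\begin{equation}\label{intervals}
[d_j^-,d_j^+),\qquad(d_j^-,d_j^+],\qquad(d_j^-,d_j^+),
\end{equation}
respectively, and summing over $j$. With \eqref{parity} this gives
\begin{equation}\label{indices}
n_++n_-=\sum_jk_j,\qquad n_+-n_-=\tfrac12\bigl(\sig\theta(\infty)-\sig\theta(0)\bigr).
\end{equation}
The last expression is the spectral flow of $\Theta$ along $\Im(\sigma)=-\frac12$. So the spectral flow formula \cite[Theorem~9.1]{Krainer} holds in the abstract setting as well. If $A$ is simple, the choices $\alpha=0,\pi$ give
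\begin{equation}\label{realeigenvalues}
\dim\ker(A_{\max}-1)+\dim\ker(A_{\max}+1)=\sum_j(k_j-1).
\end{equation}


\section{Realization by differential operators}\label{sec-realization}

\noindent
The \emph{roots} of a polynomial symbol $p$ on $\C^r$ are the zeros of $\det p$, counted with multiplicity. Recall that $p$ is \emph{primitive} if all its roots lie in $\Sigma$ and $p(\sigma)^{-1}\to0$ as $\sigma\to\infty$. This section is devoted to the following two theorems.

\begin{theorem}\label{Classification}
\begin{enumerate}[(a)]
\item Every invariant operator with finite deficiency indices is equivalent to an orthogonal sum
$$
0\oplus A_C\oplus A_p .
$$
Here $0$ is the zero operator on the kernel, $C=C^*=C^{-1}$ is a constant operator on a Hilbert space, and $p$ is a primitive matrix polynomial. Any of the summands may be absent.
\item For every primitive $p$ the operator $A_p$ is simple, and $n_++n_-=\deg\det p$.
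\item Let $A$ be simple and invariant, with finite deficiency indices and orders $k_1,\dots,k_r$. Then $A$ is equivalent to $A_p$ for a primitive $r\times r$ polynomial of degree $\max k_j$. It is not equivalent to the simple part of $A_q$ for any polynomial symbol $q$ of lower degree that has no roots on $\partial\Sigma$.
\end{enumerate}
\end{theorem}

Call a matrix polynomial symbol \emph{normalized} if it has positive degree $\mu$ and its leading coefficient $a_\mu$ satisfies $a_\mu=a_\mu^*=a_\mu^{-1}$. Then $\|(p(s)\pm i\lambda)^{-1}\|=O\bigl((|s|^\mu+|\lambda|)^{-1}\bigr)$ for large real $(s,\lambda)$. Consequently $p$ satisfies the ellipticity assumptions (A-1)--(A-4) of \cite[Section~6]{Krainer}, with $E_0=E_1=\C^r$.

\begin{theorem}\label{Elliptic}
Let $A$ be simple and invariant, with finite deficiency indices. Then there are a matrix $C=C^*=C^{-1}$ and a normalized polynomial symbol $p$, of degree at most $1+\max k_j$ and without roots on $\partial\Sigma$, such that $A\oplus A_C$ is equivalent to $A_p$.

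If $A+1$ is injective with closed range, in particular if $A\geq0$, then the summand $A_C$ is not needed, and $p$ can be taken of even degree with leading coefficient $1$.
\end{theorem}

The proofs use the function $\gamma(\sigma)=\Gamma(\frac12+i\sigma)$, which is holomorphic and nonzero for $\Im(\sigma)<\frac12$. By the functional equation and Stirling's formula,
\begin{equation}\label{gamma}
\gamma(\sigma)=i(\sigma+\tfrac i2)\gamma(\sigma+i),\qquad
|\gamma(\sigma)|\asymp\langle\sigma\rangle^{-\Im(\sigma)}e^{-\frac\pi2|\Re(\sigma)|}\ \text{ on }\overline\Sigma .
\end{equation}
The next proposition is the main step.

\begin{proposition}\label{Polynomial}
Let $\Theta$ be as in Section~\ref{sec-lattice}, and let $G$ be a frame with widths $k_j$. Then there is a gauge $U$ such that $p=U^\star\Theta U$ is a polynomial of degree at most $\max k_j$ without roots on $\partial\Sigma$. In particular, $A_\Theta$ is equivalent to $A_p$. Moreover:
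\begin{enumerate}[(a)]
\item If $G$ is basic, then all roots of $p$ lie in $\Sigma$, and $p(\sigma)^{-1}=O(|\sigma|^{-\min k_j})$ as $\sigma\to\infty$.
\item If all $k_j$ equal $\mu\geq1$, then $p$ is normalized of degree $\mu$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Construction of the gauge.} Define
$$
D(\sigma)=\diag\Bigl(e^{\frac\pi2(d_j^++d_j^-)\sigma}\,\gamma(\sigma)^{-k_j}\Bigr).
$$
By \eqref{gamma} the modulus of the $j$-th entry of $D(s)$ is comparable to $e^{\pi d_j^\pm s}$ as $s\to\pm\infty$. Also
\begin{equation}\label{Delta}
\Delta(\sigma):=D(\sigma+i)D(\sigma)^{-1}=\diag\Bigl((-1)^{d_j^+}(\sigma+\tfrac i2)^{k_j}\Bigr).
\end{equation}
Since $G$ is a frame, the matrix $B(\sigma)=G(e^{\pi\sigma})D(\sigma)^{-1}$ and its inverse are bounded on $\R$. By \eqref{Factor} there is a function $F$, with $F^{\pm1}$ bounded and holomorphic on $\C_-$, such that $F^*F=B^*B$ on $\R$. So $X=BF^{-1}$ is holomorphic on $\Sigma$ and unitary on $\R$.

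The zeros of $\det X$ in $\Sigma$ are those of $\det G(e^{\pi\sigma})$. There are finitely many of them, and none if $G$ is basic. Let $\sigma_0$ be such a zero, and let $P$ be the orthogonal projection onto a line in $\ker X(\sigma_0)$. Put
$$
\beta(\sigma)=1-P+\frac{\sigma-\sigma_0}{\sigma-\overline{\sigma}_0}\,P .
$$
Then $X\beta^{-1}$ is still holomorphic on $\Sigma$ and unitary on $\R$, and its determinant has one zero less. After finitely many steps we have a product $b$ of such factors for which $Xb^{-1}$ is holomorphic and invertible on $\Sigma$. If $G$ is basic we take $b=1$. Set
$$
\Phi=bF,\qquad U(\sigma)=X(\sigma)b(\sigma)^{-1}=G(e^{\pi\sigma})D(\sigma)^{-1}\Phi(\sigma)^{-1}.
$$
The function $\Phi$ is bounded and holomorphic on $\C_-$, and so is $\Phi^{-1}$ outside a compact set $K\subset\Sigma$. We take $K$ to be a neighborhood of the zeros above. On $\Sigma\setminus K$ the three factors of $U$ and their inverses are $O(e^{C|\sigma|})$. Hence $U$ is a gauge.

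\emph{The symbol is a polynomial.} The function $p=U^\star\Theta U$ is holomorphic and $O(e^{C|\sigma|})$ on $\Sigma$, and $p^\star=p$. Let $z=e^{\pi s}$. Using $U^\star(s-i)=U(s)^{-1}$ and $\theta(-z)G(-z)=G(z)$, we find
\begin{align*}
p(s-i)&=\Phi(s)D(s)G(z)^{-1}\,\theta(-z)\,G(-z)D(s-i)^{-1}\Phi(s-i)^{-1}\\
&=\Phi(s)\Delta(s-i)\Phi(s-i)^{-1}.
\end{align*}
Therefore
\begin{equation}\label{pformula}
p(\sigma)=\Phi(\sigma+i)\Delta(\sigma)\Phi(\sigma)^{-1},\qquad\Im(\sigma)<-1,
\end{equation}
continues $p$ holomorphically to $\C_-$. The relation $p=p^\star$ then continues it to an entire function. Let $\mu=\max k_j$. By \eqref{Delta}, \eqref{pformula} and symmetry, $p=O(\langle\sigma\rangle^\mu)$ outside $\Sigma$. By \eqref{Max}, applied to $(\sigma-i)^{-\mu}p$, the same bound holds in $\Sigma$. So $p$ is a polynomial of degree at most $\mu$, and Lemma~\ref{Gauge} gives the equivalence.

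\emph{The roots.} Formula \eqref{pformula} gives
$$
\|p(\sigma)^{-1}\|\leq C|\sigma|^{-\min k_j}\qquad\text{for }\Im(\sigma)<-1,\ \sigma+i\notin K.
$$
By continuity and symmetry $p$ has no roots on $\partial\Sigma$. If $G$ is basic we can take $K=\emptyset$. This proves (a), since $p^{-1}$ is rational.

\emph{The leading coefficient.} Let all $k_j=\mu$, and let $S=\diag((-1)^{d_j^+})$. The coefficient $a$ of $\sigma^\mu$ in $p$ is Hermitian because $p^\star=p$. By \eqref{pformula} it is the limit of $\Phi(s-il)S\Phi(s-i(l+1))^{-1}$ as $s\to\infty$, for each integer $l\geq1$. Multiplying these expressions for $l=1,\dots,n$ we obtain
$$
a^n=\lim_{s\to\infty}\Phi(s-i)S^n\Phi(s-i(n+1))^{-1}.
$$
As $\Phi^{\pm1}$ are bounded for $\Im(\sigma)\leq-1$, the matrix $a$ is invertible and its powers $a^{\pm n}$ are uniformly bounded. So its eigenvalues are $\pm1$.
\end{proof}

\begin{remark}
The matrix $Z=\Phi D$ solves the difference equation $Z(\sigma+i)=p(\sigma)Z(\sigma)$. On the real axis $Z^*Z=G^*G$, which is a positive definite Laurent polynomial in $e^{2\pi\sigma}$. It plays the role of Birkhoff's connection matrix, and the proof recovers the equation from it.
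\end{remark}

For the opposite direction we need a vanishing lemma of Carlson type.

\begin{lemma}\label{Vanishing}
Let $l<k$ be integers and $c,L\in\R$. Suppose that $X:\C_-\to\C^r$ is holomorphic and
\begin{align*}
|X(\sigma)|&\leq C\langle\sigma\rangle^Le^{\pi c\Re(\sigma)+\frac\pi2l|\Re(\sigma)|}&&\text{for }-1\leq\Im(\sigma)<0,\\
|X(\sigma)|&\leq C|\sigma|^{-k}|X(\sigma+i)|&&\text{for }\Im(\sigma)<-1.
\end{align*}
Then $X=0$.
\end{lemma}
\begin{proof}
Let $Y=e^{-\pi c\sigma}\gamma^kX$. By \eqref{gamma}, $Y=O(e^{-|\Re(\sigma)|})$ in the strip, and $|Y(\sigma)|\leq C'|Y(\sigma+i)|$ below it. For large $N$ the function $e^{-iN\sigma}Y$ is therefore bounded on $\C_-$. Its boundary values decay exponentially, so that $\int\log|Y(s)|\,\frac{ds}{1+s^2}=-\infty$. Hence $Y=0$.
\end{proof}

\begin{proposition}\label{Converse}
Let $p$ be a matrix polynomial symbol without roots on $\partial\Sigma$. Then there is a gauge $U$, with $U^{\pm1}$ polynomially bounded, such that $\Theta=U^\star pU$ is an inner symbol. The sum of the deficiency indices of $A_p$ is the number of roots of $p$ in $\Sigma$. Moreover:
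\begin{enumerate}[(a)]
\item All orders of $A_\Theta$ are at most $\deg p$.
\item If all roots lie in $\Sigma$ and $p(\sigma)^{-1}=O(|\sigma|^{-k})$ as $\sigma\to\infty$ for an integer $k$, then all orders are at least $k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply \eqref{Factor} on $\Sigma$ to the weight that is $1$ on the upper boundary line and $p^*p$ on the lower one, and let $U=F^{-1}$. Then $U(s)$ and $p(s-i)U(s-i)$ are unitary. So $\Theta=U^\star pU$ is unitary on the lower line, and by symmetry on the upper line. It is bounded by \eqref{Max}.

Let $b$ be the finite Blaschke product with the same zeros in $\Sigma$ as $\det p$. Both $b/\det\Theta$ and its reciprocal are holomorphic, polynomially bounded, and unimodular on $\partial\Sigma$. By \eqref{Max} they are constant. Now \eqref{BP}, Theorem~\ref{Canonical} and Lemma~\ref{Gauge} give the formula for the deficiency indices.

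Let $G$ be a basic frame for $\Theta$, and put $Z(\sigma)=U(\sigma)G(e^{\pi\sigma})$, which is invertible on $\Sigma$. By \eqref{gaugeeq} we have $p(s-i)Z(s-i)=Z(s)$. Therefore
$$
Z(\sigma)^{-1}=Z(\sigma+i)^{-1}p(\sigma)
$$
continues $Z^{-1}$ holomorphically to $\C_-$. In the strip, the $j$-th row of $G(e^{\pi\sigma})^{-1}$ is $O(e^{-\pi d_j^\pm\Re(\sigma)})$ for $\pm\Re(\sigma)\geq0$. So the $j$-th row of $Z^{-1}$ satisfies the estimates in Lemma~\ref{Vanishing} with $l=-k_j$ and $k=-\deg p$. It is not zero, and (a) follows.

In case (b), the equation $Z(\sigma)=p(\sigma)^{-1}Z(\sigma+i)$ continues $Z$ holomorphically to $\C_-$. Its $j$-th column satisfies the estimates in Lemma~\ref{Vanishing} with $l=k_j$ and the given $k$. Hence $k_j\geq k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Classification}]
Split the operator into its kernel, the rest of its selfadjoint part, and its simple part. By Theorem~\ref{Canonical} the second summand is equivalent to some $A_C$, and the third to $A_\Theta$ with $\Theta$ as in Section~\ref{sec-lattice}. By Proposition~\ref{BasicFrame} there is a basic frame, and its widths are positive. Proposition~\ref{Polynomial}(a) now gives a primitive $p$ of degree at most $\max k_j$. This proves (a).

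If $p$ is primitive, then $p^{-1}=O(|\sigma|^{-1})$. So (b) follows from Proposition~\ref{Converse}(b) and Proposition~\ref{BasicFrame}(c).

If $A$ is the simple part of $A_q$, then the inner symbol of $A_q$ is the orthogonal sum of that of $A$ and a constant. Its orders are those of $A$ and some zeros. Proposition~\ref{Converse}(a) gives $\deg q\geq\max k_j$, which completes (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Elliptic}]
By Proposition~\ref{Polynomial}(b) it suffices to find a frame for $\theta\oplus C$ whose columns all have the same width $\mu$. Start from a basic frame for $\theta$. Multiplying a column by $z^{\pm2}$ or by $1+z^2$ gives another frame, and the second operation raises the width by two. If the orders have the same parity, we can therefore reach $\mu=\max k_j$, and $C$ is not needed.

Otherwise let $\mu$ be the least odd number with $\mu\geq\max k_j$. Bring the columns of odd width to width $\mu$. A column of even width has $d^+$ and $d^-$ both even or both odd. Adding a summand $1$ or $-1$ to $\theta$ adds a column of width zero of the first or the second kind. Choose $C$ so that the two kinds are equally numerous, and group them in pairs $g,g'$. We can arrange that $(d^-,d^+)$ is $(0,\mu-1)$ for $g$ and $(1,\mu)$ for $g'$. Replace the pair by
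$$
g+g',\qquad z^2g-g'.
$$
These have $(d^-,d^+)=(0,\mu)$ and $(1,\mu+1)$. The vectors $v^+$ and $v^-$ are only permuted, up to sign. The determinant is multiplied by $-(1+z^2)$, which has no real zero. So we have the required frame.

Suppose that $A+1$ is injective with closed range. Then $\dim\ker(A_{\max}+1)=n_+=n_-$. All $k_j$ are positive, so comparison of the intervals \eqref{intervals} shows that all $d_j^\pm$ are even. We are in the first case, with $\mu$ even, and $\theta(\infty)=1$ by \eqref{parity}. On $\Im(\sigma)=-\frac12$ we have $p=U^*\Theta U$. Hence $p(s-\frac i2)>0$ for $s\gg0$, and the leading coefficient is $1$.
\end{proof}


\section{Uniqueness and Dirac--Coulomb systems}\label{sec-uniqueness}

\noindent
A normalized polynomial symbol is primitive precisely when its roots lie in $\Sigma$.

\begin{theorem}\label{Uniqueness}
Let $\mu\geq1$. The map $p\mapsto A_p$ induces a bijection between
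\begin{itemize}
\item normalized primitive polynomials of degree $\mu$, modulo conjugation by constant unitary matrices, and
\item equivalence classes of simple invariant operators with finite deficiency indices whose orders all equal $\mu$.
\end{itemize}
Every equivalence between two such operators $A_q$ and $A_p$ is a constant unitary matrix.
\end{theorem}
\begin{proof}
By Proposition~\ref{Converse} all orders of $A_p$ equal $\mu$. The map is onto by Proposition~\ref{Polynomial}. It remains to prove the last statement.

Let $U_p$ and $U_q$ be the gauges from Proposition~\ref{Converse}. By Theorem~\ref{Canonical}(b), an equivalence from $A_q$ to $A_p$ has the form $U(xD_x)$ with $U=U_p\,c\,U_q^{-1}$ and a constant unitary matrix $c$. Here $U$ is a gauge with $q=U^\star pU$, and $U^{\pm1}$ are polynomially bounded. Neither polynomial has roots below the strip. So by \eqref{gaugeeq} the formula
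$$
U(\sigma)=p(\sigma)^{-1}U(\sigma+i)q(\sigma)
$$
continues $U^{\pm1}$ holomorphically to $\C_-$. The leading coefficients are unitary, and therefore
$$
\|p(\sigma)^{-1}\|\,\|q(\sigma)\|\leq1+\frac C{|\sigma|},\qquad
\|q(\sigma)^{-1}\|\,\|p(\sigma)\|\leq1+\frac C{|\sigma|}
$$
for $\Im(\sigma)\leq-1$. For $\sigma\in\Sigma$ this gives
$$
\|U(\sigma-in)^{\pm1}\|\leq\|U(\sigma)^{\pm1}\|\prod_{l=1}^n\Bigl(1+\frac Cl\Bigr)\leq C'n^C\|U(\sigma)^{\pm1}\|.
$$
Thus $U^{\pm1}$ are polynomially bounded on $\C_-$. As $U$ is unitary on $\R$, the formula $U(\sigma)=(U(\overline\sigma)^*)^{-1}$ extends it to an entire function of polynomial growth. A polynomial that is bounded on $\R$ is constant. Hence $U$ is a constant unitary matrix and $q=U^*pU$.
\end{proof}

The normalized symbols of degree one are $p(\sigma)=J(\sigma+\frac i2)+B$ with $J=J^*=J^{-1}$ and $B=B^*$. The unitary map $u\mapsto x^{-1/2}u$ onto $L^2(\R_+,dx)$ transforms $A_p$ into the closure of $JD_x+B/x$.

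\begin{corollary}\label{Dirac}
Let $n_\pm<\infty$ and $J=\diag(1_{n_+},-1_{n_-})$. The simple invariant operators with deficiency indices $(n_+,n_-)$ whose adjoint has no real eigenvalue are, up to equivalence, exactly the closures of
$$
JD_x+\frac Bx:C_c^\infty(\R_+;\C^{n_++n_-})\subset L^2\to L^2,
$$
where $B$ is Hermitian and the eigenvalues of $JB$ have imaginary parts in $(-\frac12,\frac12)$. Two of them are equivalent if and only if the matrices $B$ are conjugate under $\mathrm U(n_+)\times\mathrm U(n_-)$.
\end{corollary}
\begin{proof}
We have $\ker A_{\max}=0$ by the proof of Theorem~\ref{Canonical}(c), and the nonzero real eigenvalues are invariant under scaling. By \eqref{realeigenvalues} the hypothesis therefore means that all orders equal one. Apply Theorem~\ref{Uniqueness}. The size of $J$ is $n_++n_-$. Its signature is $n_+-n_-$ by \eqref{indices}, because $p$ and $\Theta$ are congruent on $\Im(\sigma)=-\frac12$.
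\end{proof}


\section{The sign condition and the negative spectrum}\label{sec-applications}

\noindent
By the Canonical Form Theorem \cite[Theorem~5.1.1]{GLR}, each Jordan block of $\h$ with a real eigenvalue has a basis $u_1,\dots,u_\ell$ with $[u_j,u_k]=\pm\delta_{j+k,\ell+1}$. The \emph{sign condition} \cite[Definition~4.3]{Krainer} requires that these blocks have even size, and that the blocks of each eigenvalue carry the same sign.

\begin{corollary}\label{Sign}
Let $A$ be invariant with finite deficiency indices.
\begin{enumerate}[(a)]
\item The spectrum of $\g$ lies in the open strip $\Sigma$. This is the only restriction on the triple $(\Emax,[\cdot,\cdot],\g)$ beyond the selfadjointness of $\h$.
\item If $A$ is bounded from below, then it satisfies the sign condition, and all signs are positive. Hence the descriptions of the Friedrichs extension, the Krein extension and the order relation in \cite[Theorems~4.4, 5.1 and 5.2]{Krainer} hold without this hypothesis.
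\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{Elliptic} the triple is that of an elliptic indicial operator $A_p$. For these, the eigenvalues of $\g$ are the roots of $p$ in $\Sigma$ \cite[Theorem~8.2]{Krainer}. Conversely, let $h$ be selfadjoint for a form $\langle J\cdot,\cdot\rangle$, $J=J^*=J^{-1}$, with eigenvalues in $|\Im(\sigma)|<\frac12$. Take $B=-Jh$ in Corollary~\ref{Dirac}, and let $\omega$ be a cut-off function equal to one near zero. The functions $\omega x^{ih}e$ lie in $\Dom_{\max}$, and integration by parts gives $[\omega x^{ih}e,\omega x^{ih}e']=\langle Je,e'\rangle$. By dimension they represent $\Emax$, and $\h$ acts on them as $h$ acts on $e$. This proves (a).

In (b) we have $A\geq0$ by \cite[Lemma~4.1]{Krainer}. By the second part of Theorem~\ref{Elliptic}, the simple part of $A$ is equivalent to a nonnegative elliptic indicial operator. For such operators the claim is \cite[Theorem~9.2]{Krainer}.
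\end{proof}

Note that the triple determines the matrix $JB$ only up to conjugation by $\mathrm U(n_+,n_-)$, while the operator determines it up to the maximal compact subgroup. So the triple is not a complete invariant. It does determine the density of the negative eigenvalues, which we state for general $m$. Let $\sig_s$ be the signature of the pairing on the generalized eigenspace of $\h$ for $s\in\R$. For elliptic indicial operators, $\sig_s$ is the spectral flow of the indicial family across $s-i\frac m2$ \cite[Theorem~9.1]{Krainer}.

\begin{theorem}\label{Efimov}
Let $A$ be invariant of degree $m$ with deficiency indices $(n,n)$, $n<\infty$. Suppose that one selfadjoint extension has no essential spectrum in $(-\infty,0)$. Then for every selfadjoint extension and all $0<a<b$, the number $N(a,b)$ of its eigenvalues in $[-b,-a)$, counted with multiplicity, satisfies
$$
\Bigl|N(a,b)-\nu\log\frac ba\Bigr|\leq n,\qquad\nu=\frac1{2\pi m}\sum_{s\in\R}s\cdot\sig_s .
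$$
If $p$ realizes the simple part of $A$ as in the second part of Theorem~\ref{Elliptic}, then
$$
\nu=\frac1{2\pi m}\int_\R\ind p\bigl(s-i\tfrac m2\bigr)\,ds,
$$
where $\ind$ is the number of negative eigenvalues.
\end{theorem}
\begin{proof}
Let $m=1$. The spectrum of the selfadjoint part is invariant under scaling, so it does not meet $(-\infty,0)$. We may thus assume that $A$ is simple. Then $A+1$ is injective with closed range. Fix an extension and put $f(t)=N(1,e^t)$. We first show that $f(t)=\nu t+O(1)$, by computing a Maslov index.

The image $N_0$ of $\ker(A_{\max}+1)$ in $\Emax$ is isotropic of dimension $n$, hence Lagrangian. The image of $\ker(A_{\max}+e^t)$ is $N_t=e^{it\h}N_0$. For $u\in\ker(A_{\max}+1)$ we have $i[\kappa_{e^t}u,u]=(1-e^t)\langle\kappa_{e^t}u,u\rangle$. Dividing by $t$ and letting $t\to0$ gives $[\h\hat u,\hat u]=\|u\|^2$ for the class $\hat u$ of $u$. So the form $[\h\cdot,\cdot]$ is positive definite on $N_0$, and hence on every $N_t$.

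Identify $\Emax$ with $\C^n\oplus\C^n$, with the form $|\xi|^2-|\eta|^2$. Then $N_t$ is the graph of a unitary matrix $W_t$, and the extension corresponds to the graph of a unitary matrix $W$. The multiplicity of the eigenvalue $-e^t$ is $\dim\ker(W^*W_t-1)$. For a curve $y(t)=(\xi(t),W_t\xi(t))$ with $y'=i\h y$ we compute
$$
i[\h y,y]=[y',y]=-\langle W_t^*W_t'\xi,\xi\rangle .
$$
Thus $iW_t^*W_t'>0$, and the eigenvalues of $W^*W_t$ move strictly clockwise. With continuous arguments it follows that
$$
f(t)=-\tfrac1{2\pi}\arg\det W_t+O(1).
$$

Write $e^{it\h}=(T_{jk})_{j,k=1,2}$ in block form. It preserves the pairing, so $\|T_{11}^{-1}T_{12}\|<1$ and $\|T_{22}^{-1}T_{21}\|<1$. For a contraction $C$, the eigenvalues of $1+T_{11}^{-1}T_{12}C$ and $1+T_{22}^{-1}T_{21}C$ stay in the right half-plane. Hence, up to bounded errors, the functions
$$
\arg\det(T_{11}+T_{12}C),\qquad\arg\det(T_{22}+T_{21}C)
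$$
do not depend on $C$.

Define $P_\pm$ as the span of the following vectors: the generalized eigenvectors of $\h$ for eigenvalues in the upper half-plane, the first $\lfloor\ell/2\rfloor$ basis vectors of each Jordan block of size $\ell$ with a real eigenvalue, and the middle vector of each odd block with sign $\pm$. By the Canonical Form Theorem, $P_\pm$ are $\h$-invariant of dimension $n$, and $\pm[\cdot,\cdot]\geq0$ on $P_\pm$. So $P_+$ is the graph of a contraction $C_+$ over the first summand, and $P_-$ is the graph of a contraction $C_-$ over the second. By invariance,
$$
\det(T_{11}+T_{12}C_+)=e^{it\tr\h|_{P_+}},\qquad\det(T_{22}+T_{21}C_-)=e^{it\tr\h|_{P_-}} .
$$
Since $W_t=(T_{22}+T_{21}W_0^*)W_0(T_{11}+T_{12}W_0)^{-1}$, we obtain
$$
f(t)=\frac t{2\pi}\Re\bigl(\tr\h|_{P_+}-\tr\h|_{P_-}\bigr)+O(1)=\nu t+O(1).
$$

We now improve the remainder. The space $\Dom_{\min}$ has codimension $n$ in the domain of each selfadjoint extension. By the minimax principle, the eigenvalue counts of two extensions in $[-b,-a)$ differ by at most $n$. Conjugation with $\kappa_\varrho$ turns an extension into a multiple of another one. Therefore $|f(t+t')-f(t)-f(t')|\leq n$, and so $|f(kt)-kf(t)|\leq(k-1)n$ for all integers $k\geq1$. Dividing by $k$ and letting $k\to\infty$ gives $|f(t)-\nu t|\leq n$. The estimate for general $a$ follows by applying this to a rescaled extension.

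Finally, $s\mapsto\ind p(s-\frac i2)$ has compact support, and its jump at $s$ is $-\sig_s$ by \cite[Theorem~9.1]{Krainer}. Summation by parts gives the integral formula.
\end{proof}

For $-\partial_x^2-(\frac14+\beta^2)x^{-2}$ with $\beta>0$ we have $m=2$ and $p(s-i)=s^2-\beta^2$. This gives the familiar value $\nu=\beta/2\pi$. The eigenvalues form a geometric sequence in this example, so direct sums of it show that the constant $n$ cannot be improved.


\begin{appendix}

\section{Existence of the scaling action}\label{sec-action}

\noindent
For simple operators with finite deficiency indices, neither the group law nor the continuity of the action has to be assumed.

\begin{theorem}\label{Action}
Let $A$ be simple with finite deficiency indices, and suppose that $A$ is unitarily equivalent to $\varrho A$ for every $\varrho>0$. Then $A$ is invariant of degree one under a scaling action.
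\end{theorem}
\begin{proof}
For $\lambda\notin\R$ the quotient map identifies $\ker(A_{\max}-\lambda)$ with a subspace $K_\lambda\subset\Emax$. These spaces, and the identifications, depend continuously on $\lambda$. Consider the pairs $(T,\varrho)\in\GL(\Emax)\times\R_+$ with
$$
[T\cdot,T\cdot]=\varrho[\cdot,\cdot],\qquad TK_\lambda=K_{\varrho\lambda}\quad\text{for all }\lambda\notin\R .
$$
They form a closed subgroup, hence a second countable Lie group. A unitary map $V$ with $AV=\varrho VA$ induces such a pair. So the projection of the group to $\R_+$ is onto, and then so is its differential. Hence there is a one-parameter subgroup $(T_\varrho,\varrho)$.

Let $\kappa_\varrho:\ker(A_{\max}-\lambda)\to\ker(A_{\max}-\varrho\lambda)$ be the map corresponding to $T_\varrho$. For eigenvectors $u,u'$ with eigenvalues $\lambda,\lambda'$ we have
$$
(\lambda-\overline{\lambda'})\langle u,u'\rangle=i[u,u'].
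$$
So $\langle\kappa_\varrho u,\kappa_\varrho u'\rangle=\langle u,u'\rangle$ if $\lambda\neq\overline{\lambda'}$, and by continuity in all cases. The span $\mathcal N$ of these eigenvectors is dense because $A$ is simple. Thus $\kappa_\varrho$ extends to a scaling action, and $A_{\max}\kappa_\varrho=\varrho\kappa_\varrho A_{\max}$ on $\mathcal N$.

It remains to see that $\mathcal N$ is a core for $A_{\max}$, for then we can take closures and adjoints. Let $v\in\Dom_{\max}$ be orthogonal to $\mathcal N$ in the graph inner product. Then $v\in\Dom_{\min}$ by von Neumann's formulas. It follows that $(1+\overline\lambda{}^2)\langle v,u\rangle=0$ for all $u\in\ker(A_{\max}-\lambda)$. By continuity in $\lambda$ we get $v\perp\mathcal N$, so $v=0$.
\end{proof}

We conclude with the matrix form of the inverse spectral theorem for power-like Weyl functions.

\begin{corollary}
Let $Q$ be a holomorphic $n\times n$ matrix function on the upper half-plane with $\Im Q>0$. Suppose that
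$$
Q(\varrho\lambda)=\varrho^TQ(\lambda)\varrho^{T^*},\qquad\varrho>0,
$$
for a matrix $T$ whose eigenvalues have real parts in $(-\frac12,\frac12)$. Then $Q$ is the Weyl function of a boundary triple for $A_p^*$, for some primitive polynomial $p$.
\end{corollary}
\begin{proof}
As $y\to\infty$ we have $Q(iy)/y\to0$, and $y\,\Im\langle Q(iy)e,e\rangle\to\infty$ for $e\neq0$. A function with these properties is the Weyl function of a boundary triple $(\Gamma_0,\Gamma_1)$ for the adjoint of a simple, densely defined symmetric operator $A$ with deficiency indices $(n,n)$, and it determines $A$ up to unitary equivalence \cite[Section~4.2]{BHS}. Let $X=\varrho^{T-1/2}$. Then $(X^*\Gamma_0,\varrho^{-1}X^{-1}\Gamma_1)$ is a boundary triple for $\varrho^{-1}A^*$, and its Weyl function is $\varrho^{-1}X^{-1}Q(\varrho\lambda)(X^*)^{-1}=Q(\lambda)$. Hence $A$ is unitarily equivalent to $\varrho^{-1}A$, and Theorems~\ref{Action} and \ref{Classification} apply.
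\end{proof}

\end{appendix}


\begin{thebibliography}{99}

\bibitem{BHS} J.~Behrndt, S.~Hassi, and H.~de Snoo, \emph{Boundary value problems, Weyl functions, and differential operators}, Birkh\"auser, 2020.

\bibitem{BBNV} M.~B.~Bekker, M.~J.~Bohner, M.~A.~Nudel'man, and H.~Voulov, \emph{Scale-invariant self-adjoint extensions of scale-invariant symmetric operators: continuous versus discrete}, Methods Funct. Anal. Topology \textbf{21} (2015), 41--55.

\bibitem{BBUV} M.~B.~Bekker, M.~J.~Bohner, A.~P.~Ugol'nikov, and H.~Voulov, \emph{Parametrization of scale-invariant self-adjoint extensions of scale-invariant symmetric operators}, Methods Funct. Anal. Topology \textbf{24} (2018), 1--15.

\bibitem{Birkhoff} G.~D.~Birkhoff, \emph{The generalized Riemann problem for linear differential equations and the allied problems for linear difference and $q$-difference equations}, Proc. Amer. Acad. Arts Sci. \textbf{49} (1913), 521--568.

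\bibitem{Boalch} P.~Boalch, \emph{Stokes matrices, Poisson Lie groups and Frobenius manifolds}, Invent. Math. \textbf{146} (2001), 479--506.

\bibitem{Borodin} A.~Borodin, \emph{Isomonodromy transformations of linear systems of difference equations}, Ann. of Math. \textbf{160} (2004), 1141--1182.

\bibitem{deBranges} L.~de Branges, \emph{Homogeneous and periodic spaces of entire functions}, Duke Math. J. \textbf{29} (1962), 203--224.

\bibitem{Case} K.~M.~Case, \emph{Singular potentials}, Phys. Rev. \textbf{80} (1950), 797--806.

\bibitem{EichingerWoracek} B.~Eichinger and H.~Woracek, \emph{Homogeneous spaces of entire functions}, arXiv:2407.04979.

\bibitem{GelfandNaimark} I.~M.~Gelfand and M.~A.~Naimark, \emph{Unitary representations of the group of linear transformations of the straight line}, Dokl. Akad. Nauk SSSR \textbf{55} (1947), 567--570.

\bibitem{GilMendoza} J.~B.~Gil and G.~A.~Mendoza, \emph{Adjoints of elliptic cone operators}, Amer. J. Math. \textbf{125} (2003), 357--408.

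\bibitem{GLR} I.~Gohberg, P.~Lancaster, and L.~Rodman, \emph{Indefinite linear algebra and applications}, Birkh\"auser, 2005.

\bibitem{HassiKuzhel} S.~Hassi and S.~Kuzhel, \emph{On symmetries in the theory of finite rank singular perturbations}, J. Funct. Anal. \textbf{256} (2009), 777--809.

\bibitem{KirschSimon} W.~Kirsch and B.~Simon, \emph{Corrections to the classical behavior of the number of bound states of Schr\"odinger operators}, Ann. Physics \textbf{183} (1988), 122--130.

\bibitem{Krainer} T.~Krainer, \emph{Extensions of symmetric operators that are invariant under scaling and applications to indicial operators}, arXiv:2107.01239.

\bibitem{Krichever} I.~Krichever, \emph{Analytic theory of difference equations with rational and elliptic coefficients and the Riemann--Hilbert problem}, arXiv:math-ph/0407018.

\bibitem{Lesch} M.~Lesch, \emph{Operators of Fuchs type, conical singularities, and asymptotic methods}, Teubner, 1997.

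\bibitem{LongoWitten} R.~Longo and E.~Witten, \emph{An algebraic construction of boundary quantum field theory}, Comm. Math. Phys. \textbf{303} (2011), 213--232.

\bibitem{MakarovTsekanovskii} K.~A.~Makarov and E.~Tsekanovskii, \emph{On $\mu$-scale invariant operators}, Methods Funct. Anal. Topology \textbf{13} (2007), 181--186.

\bibitem{Peller} V.~V.~Peller, \emph{Hankel operators and their applications}, Springer, 2003.

\bibitem{RosenblumRovnyak} M.~Rosenblum and J.~Rovnyak, \emph{Hardy classes and operator theory}, Oxford University Press, 1985.

\bibitem{Sobolev} A.~V.~Sobolev, \emph{The Efimov effect. Discrete spectrum asymptotics}, Comm. Math. Phys. \textbf{156} (1993), 101--126.

\bibitem{Tanimoto} Y.~Tanimoto, \emph{Self-adjointness of bound state operators in integrable quantum field theory}, arXiv:1508.06402.

\bibitem{WienerMasani} N.~Wiener and P.~Masani, \emph{The prediction theory of multivariate stochastic processes, I}, Acta Math. \textbf{98} (1957), 111--150.

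\end{thebibliography}

\end{document}
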